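# A short proof of the Gindikin–Krötz–Ólafsson theorem on Hardy spaces and the most continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Gindikin, Krötz and Ólafsson embeds the Hardy space of a Hermitian crown domain in $L^2(G/H)$, as a multiplicity free subspace of full spectrum in the most continuous part. We give a short proof using the invariant holomorphic volume form. The Weierstrass approximation theorem replaces the branching theory of highest weight modules. We also show that the original definition of the Hardy norm omits a Jacobian and, read literally, gives the zero space. With the Jacobian restored it gives exactly the space that those authors describe by its reproducing kernel, and all three of their main theorems hold.

## 1. The theorem

### Setting

We use the setting of [GKO1], with the numbering of its arXiv version. The pair $(\mathfrak s,\mathfrak g)$ is $(\mathfrak g\oplus\mathfrak g,\mathfrak g)$ with $\mathfrak g$ simple Hermitian of tube type, or one of
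$$(\mathfrak{so}(2,m),\mathfrak{so}(1,m)),\qquad(\mathfrak{su}(2m,2m),\mathfrak{sp}(m,m)),\qquad(\mathfrak{sp}(2m,\mathbb R),\mathfrak{sp}(m,\mathbb C)).$$
Let $\mathfrak s=\mathfrak u+\mathfrak p_*$ and $\mathfrak g=\mathfrak k+\mathfrak p$ be compatible Cartan decompositions, with involution $\theta$. Let $S,U,G,K$ be the corresponding analytic subgroups of the simply connected group $S_{\mathbb C}$. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian, of dimension $\ell$, with Weyl group $W$.

Realize $S/U$ as Harish-Chandra's bounded domain $D\subset\mathbb C^n$. Here $\mathbb C^n$ is an open subset of the compact dual $S_{\mathbb C}/U_{\mathbb C}P^-$. The listed pairs share two properties.

**(T1)** $D$ is of tube type, and $\mathfrak g$ is the fixed algebra of an involution $\tau$ which, in suitable coordinates, acts on $D$ as complex conjugation. Thus
$$X:=G\cdot0=D\cap\mathbb R^n\cong G/K.$$

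**(T2)** The restricted roots of $\mathfrak g$ are the nonzero forms $\frac12(\pm\alpha_i\pm\alpha_j)$, $1\le i,j\le\ell$. The element $E\in\mathfrak a$ with all $\alpha_j(E)=1$ has eigenvalues $0,\pm1$ on $\mathfrak s$.

(In $\mathfrak{so}(2,m)$, $E$ is a boost. In the last two families it has eigenvalues $\pm\frac12$ in the defining representation.)

The crown is $\Xi=G\exp(i\Omega)K_{\mathbb C}/K_{\mathbb C}$, where $\Omega=\{|\alpha_j|<\pi/2\}\subset\mathfrak a$. For these pairs, $gK_{\mathbb C}\mapsto g\cdot0$ maps $\Xi$ biholomorphically onto $D$ [KS], and we identify the two. Put
$$c=\exp(i\pi E/2),\qquad z_1=c\cdot0\in\overline D,\qquad Y=G\cdot z_1=G/H.$$

As in [GKO1], the stabilizer of $0$ in $G_{\mathbb C}$ lies in $U_{\mathbb C}P^-\cap\tau(U_{\mathbb C}P^-)=U_{\mathbb C}$. It therefore equals $G_{\mathbb C}^\theta$, which is $K_{\mathbb C}$ because $G_{\mathbb C}$ is simply connected. Hence $H=G^\sigma$ for the involution $\sigma=\operatorname{Ad}(c^2)\theta$, which is $-1$ on $\mathfrak a$. This $G/H$ is the non-compactly causal symmetric space of the theorem.

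The semigroup of [GKO1] is
$$\Gamma=G\exp(\operatorname{Ad}(G)C)=G\exp(C)G$$
for a certain cone $C=C_{\min}\subset i\mathfrak u$. We need only that the elements of $C$ act on $\mathbb C^n$ with positive eigenvalues, that one of them acts as the identity, and that $\gamma^{-1}\overline D\subset D$ for $\gamma\in\Gamma$ [N, Theorem XII.3.3]. In particular, $\Gamma^{-1}$ contains the dilations $z\mapsto rz$, $0<r<1$.

### The Hardy norm

Let $\omega$ be the $G_{\mathbb C}$-invariant holomorphic $n$-form on $G_{\mathbb C}/K_{\mathbb C}$ that equals $dz=dz_1\wedge\dots\wedge dz_n$ at $0$. It induces a measure $|\omega|$ on every real $n$-dimensional submanifold. On $X$ and $Y$ these are the invariant measures. Write $\mu$ for the one on $Y$.

Define $\mathcal H^2(\Xi)$ as the space of holomorphic functions $f$ on $\Xi$ with
$$\|f\|^2:=\sup_{\gamma\in\Gamma}\int_{\gamma^{-1}Y}|f|^2\,|\omega|
=\sup_{\gamma\in\Gamma}\int_Y|f(\gamma^{-1}y)|^2J_\gamma(y)\,d\mu(y)<\infty,\tag{1}$$
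where $J_\gamma=|(\gamma^{-1})^*\omega/\omega|$.

Definition 5.1 of [GKO1] is (1) without $J_\gamma$. The factor would be $1$ if $\Gamma$ lay in $G_{\mathbb C}$, but it does not. **Without this factor the space is $\{0\}$ (Section 6), so the theorem as literally printed is false.** Theorems A and C of [GKO1] each specify the intended Hilbert space completely. Part (a) below shows that (1) defines that same space.

Write $j_s(z)=\det s'(z)$ for $s\in S_{\mathbb C}$. Let $H^2(D)$ be the classical Hardy space, with Szegő kernel $K_h$ and $G$-action $F\mapsto j_{g^{-1}}^{1/2}\,F\circ g^{-1}$. On $\mathcal H^2(\Xi)$ the group acts by translation.

**Theorem.**

**(a)** *There is a zero-free holomorphic function $\psi$ on $D$ such that $F\mapsto\psi F$ is a $G$-equivariant unitary map of $H^2(D)$ onto $\mathcal H^2(\Xi)$. In particular, $\mathcal H^2(\Xi)$ is a Hilbert space with reproducing kernel $\psi(z)\overline{\psi(w)}K_h(z,w)$.*

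**(b)** *For every $f\in\mathcal H^2(\Xi)$ the limit*
$$bf(y)=\lim_{\Gamma\ni\gamma\to1}f(\gamma^{-1}y)$$
*exists in $L^2_{\rm loc}(G/H)$, and $J_\gamma^{1/2}\,f\circ\gamma^{-1}\to bf$ in $L^2(G/H)$. For $f$ in a dense $G$-invariant subspace the limit is also pointwise. The map $b:\mathcal H^2(\Xi)\to L^2(G/H)$ is a $G$-equivariant isometry.*

**(c)** *The image of $b$ is a multiplicity free subspace of $L^2(G/H)_{\rm mc}$ of full spectrum.*

Full spectrum means that the spectral projection of every nonempty open subset of $i\mathfrak a^*/W$ is nonzero on the subspace. Parts (b) and (c) are the main result, Theorem B, of [GKO1]. Part (a) is their Theorems A and C.

### Earlier proofs and what is new

The proof in [GKO1] constructs $\psi$ from finite-dimensional spherical representations and studies it by $SU(1,1)$-reduction. It gets the density of $Y$ in the Shilov boundary from the theory of the distinguished boundary of the crown. For (c) it proves a branching theorem for unitary highest weight modules by an estimate in $KAK$ coordinates. It then checks the hypotheses case by case, using Wallach's classification.

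The sequel [GKO2] treats all non-compactly causal spaces, with a spectrally defined Hardy space and an explicit Plancherel measure. It uses holomorphic extension of representations, automatic continuity and $H$-fixed distribution vectors. We do not reprove that generalization. The branching can also be studied through explicit formulas for Berezin transforms [Ne, Z].

The present proof uses none of this machinery and no lemma of [GKO1]. Apart from the correction (1), it has two new points.

1. The function $\psi^4$ is the determinant of the principal symbol of the Casimir operator. Maximizing its modulus on an orbit shows that $Y$ has full measure in the Shilov boundary.
2. For $f=\psi F$, the single identity $|f|^2|\omega|=|F|^2|dz|$ applies on $Y$, on $\gamma^{-1}Y$ and on $X$. On $X$ it turns $L^2(G/K)$ into the Lebesgue $L^2$-space of a bounded subset of $\mathbb R^n$. No estimate or parameter condition remains to be checked.

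Two ideas are borrowed. Viewing Hardy functions as half-forms is in Bertram–Hilgert [BH]. Taking the polar part of a restriction map is the restriction principle of Ólafsson–Ørsted [OO], also used in [GKO1]. Its version for closed operators appears, for example, in [DOZ].

## 2. Classical facts

For $Z\in\mathfrak s$, let $\xi_Z(z)=\frac{d}{dt}\big|_{0}\exp(tZ)\cdot z$. This is a holomorphic polynomial vector field on $\mathbb C^n$. The map $v(Z)=\xi_Z(0)$ is a $U$-equivariant real-linear isomorphism $\mathfrak p_*\to\mathbb C^n$. By (T1) it maps $\mathfrak p$ onto $\mathbb R^n$.

We use four textbook facts about bounded symmetric domains [FK, L, W].

**(F1)** For $Z\in\mathfrak p_*$ we have $\operatorname{tr}\xi_Z'(z)=-\langle z,v(Z)\rangle$, where $\langle\,,\rangle$ is the Bergman metric at $0$. By (T1) this Hermitian inner product is real on $\mathbb R^n$.

**(F2)** (Hermann's convexity theorem.) $D$ is convex, and
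$$\overline D=\{v(Z):Z\in\mathfrak p_*,\ \operatorname{Spec}(\operatorname{ad}_{\mathfrak s}Z)\subset[-2,2]\}.$$

**(F3)** The Shilov boundary $B$ is the set of extreme points of $\overline D$. It is a single orbit of $U$ and of $S$. If $Z\in\mathfrak p_*$ and $v(Z)\in B$, then $\exp(tZ)\cdot0=\tanh(t)\,v(Z)$. In tube type, $B$ is totally real of dimension $n$.

Thus $|dz|$ is a positive $U$-invariant measure on $B$. We scale the coordinates so that it has mass one.

**(F4)** $H^2(D)$ consists of the holomorphic functions with
$$\|F\|^2=\sup_{r<1}\int_B|F(rz)|^2|dz|<\infty,$$
and the integral increases with $r$. It is a Hilbert space with continuous point evaluations, in which Taylor series converge in norm. Let $\mathcal O(\overline D)$ be the subspace of functions holomorphic near $\overline D$. Restriction to $B$ extends from this subspace to an isometry $F\mapsto F^*$ of $H^2(D)$ into $L^2(B,|dz|)$.

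## 3. The function $\psi$ and the orbit $Y$

Choose a basis $Z_i$ of $\mathfrak g$, adapted to $\mathfrak k+\mathfrak p$, in which the Killing form is diagonal with entries $\varepsilon_i=\pm1$. Define a polynomial $n\times n$ matrix and a polynomial by
$$Q(z)=\sum_i\varepsilon_i\,\xi_{Z_i}(z)\,\xi_{Z_i}(z)^{T},\qquad p(z)=\frac{\det Q(z)}{\det Q(0)}.$$
The matrix $Q(0)$ is positive definite, because the fields from $\mathfrak k$ vanish at $0$ and $v(\mathfrak p)=\mathbb R^n$.

The tensor $\sum\varepsilon_iZ_i\otimes Z_i$ is $G_{\mathbb C}$-invariant, and $g'(z)\xi_Z(z)=\xi_{\operatorname{Ad}(g)Z}(gz)$. Hence $Q(gz)=g'(z)Q(z)g'(z)^T$, and
$$p(gz)=j_g(z)^2p(z)\qquad(g\in G_{\mathbb C};\ z,gz\in\mathbb C^n).\tag{2}$$
So $p\ne0$ and $\omega^{\otimes2}=p^{-1}dz^{\otimes2}$ on $\mathbb C^n\cap G_{\mathbb C}\cdot0$. This set contains $D$ and $Y$.

Let $\psi=p^{1/4}$ on the convex domain $D$, with $\psi(0)=1$. It extends continuously to $\overline D$. Indeed, it tends to $0$ at the zeros of $p$, and near any other boundary point it agrees, by convexity, with a local holomorphic fourth root of $p$. We have
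$$|\omega|=|\psi|^{-2}|dz|,\qquad \psi(gz)^2=j_g(z)\psi(z)^2\quad(g\in G).\tag{3}$$
The sign in the second identity is fixed by the connectedness of $G$. That identity and $\psi(0)=1$ determine $\psi$ on $X$, hence on $D$. So this is the function called $\psi$ in [GKO1].

**Lemma 1.** *$Y=\{z\in B:p(z)\ne0\}$. This set is open and of full measure in $B$.*

*Proof.* Call the right-hand side $B'$. It is nonempty, since $p(0)=1$ and $B$ is the Shilov boundary. As $B$ is a connected real-analytic manifold, $B'$ has full measure. It is $G$-invariant by (2).

At $z\in B'$ the matrix $Q(z)$ is invertible, so the vectors $\xi_Z(z)$, $Z\in\mathfrak g$, span $\mathbb C^n$ over $\mathbb C$. They lie in the real $n$-dimensional space $T_zB$, so they span it over $\mathbb R$. Thus every $G$-orbit in $B'$ is open, and therefore also closed in $B'$.

Let $O$ be such an orbit. Since $p$ vanishes on $\overline O\setminus O$, the function $|p|$ attains its maximum over $O$ at some point $z=x+iy$. Choose $Z\in\mathfrak p$ with $v(Z)=x$. By (2) and (F1),
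$$0=\frac d{dt}\Big|_0\log|p(\exp(tZ)z)|=2\operatorname{Re}\operatorname{tr}\xi'_Z(z)=-2\langle x,x\rangle.$$
Hence $z=iy$ with $y\in B\cap\mathbb R^n$. After applying an element of $K$, we may assume $y\in v(\mathfrak a)$.

By (F2), the convex set $\{Z\in\mathfrak a:v(Z)\in\overline D\}$ lies in the cube $\{|\alpha_j|\le2\}$. By (T2) it contains the vertices $2wE$, $w\in W$, of this cube. So it equals the cube. Since $y$ is an extreme point of $\overline D$, it is the image of a vertex. Applying $K$ again, we may assume $y=v(2E)$.

Now (F3) gives $\exp(2tE)\cdot0=\tanh(t)\,y$. Analytic continuation to $t=i\pi/4$ gives $z_1=iy\in O$. Thus every orbit in $B'$ equals $Y$. ∎

## 4. Proof of (a) and (b)

For $s\in G\cup\Gamma^{-1}$, the Jacobian $j_s$ is holomorphic and zero-free near the convex set $\overline D$. Choose a square root and put
$$T_sF=j_s^{1/2}\,F\circ s.$$
For $s$ near $1$ we take the root near $1$. For $g\in G$ we take the root $\psi(gz)/\psi(z)$ given by (3).

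The operators $T_s$ preserve $\mathcal O(\overline D)$ and satisfy $T_{st}=\pm T_tT_s$. For $s\in\Gamma^{-1}$ they map all of $H^2(D)$ into $\mathcal O(\overline D)$. In both situations, a change of variables gives
$$\|T_sF\|^2=\int_{sB}|F|^2|dz|.\tag{4}$$

**Lemma 2.** *$\|T_sF\|\le\|F\|$ for all $s\in\Gamma^{-1}$ and $F\in H^2(D)$.*

*Proof.* The set $sB$ is compact in $D$. By (4) and Taylor expansion, it suffices for each $s$ to treat polynomials $F$.

First let $s=e^{-Z}$ with $Z\in C$. Since $Z$ is diagonalizable with positive eigenvalues, $j_s$ is a constant in $(0,1)$, and $F$ is a finite sum $\sum_{k\ge0}F_k$ with $F_k(e^{tZ}z)=e^{tk}F_k(z)$. The $F_k$ are orthogonal, because $e^{itZ}\in U$ for real $t$. Therefore
$$\|T_sF\|^2\le\sum_k e^{-2k}\|F_k\|^2\le\|F\|^2.$$
For $g\in G$ we have $gB=B$, so $T_g$ is an isometry of $\mathcal O(\overline D)$ by (4). The lemma follows, since $\Gamma^{-1}=G\exp(-C)G$. ∎

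*Proof of (a).* Let $F$ be holomorphic on $D$ and $f=\psi F$. By (3) and Lemma 1,
$$\int_{\gamma^{-1}Y}|f|^2|\omega|=\int_{\gamma^{-1}B}|F|^2|dz|.$$
By Lemma 2 the right side is at most $\|F\|^2$. For the dilations it equals $r^n\int_B|F(rz)|^2|dz|$, which tends to $\|F\|^2$ as $r\to1$, whether or not $\|F\|$ is finite. Hence $\|f\|=\|F\|$.

Translations preserve (1), because $\omega$ is invariant and $\Gamma G=\Gamma$. Equivariance is the identity $f\circ g=\psi\,T_gF$. Finally, multiplying a reproducing kernel space by $\psi$ multiplies its kernel by $\psi(z)\overline{\psi(w)}$. ∎

*Proof of (b).* Let $s\to1$ in $G\cup\Gamma^{-1}$. For a polynomial $F$ we have $T_sF\to F$ uniformly on $\overline D$. Since $\|T_s\|\le1$, it follows that $T_sF\to F$ in norm for every $F\in H^2(D)$. In particular, the representation of $G$ is strongly continuous.

For $f=\psi F$ define $bf=\psi F^*$ on $Y$. By (3) and Lemma 1, multiplication by $\psi$ is a unitary map $L^2(B,|dz|)\to L^2(Y,\mu)$. So $b$ is an isometry, and $\psi\,T_sF\to bf$ in $L^2(Y,\mu)$ as $s=\gamma^{-1}\to1$.

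On $Y$ we have
$$f\circ s=m_s\cdot\psi\,T_sF,\qquad\text{where}\quad m_s=\frac{\psi\circ s}{j_s^{1/2}\,\psi}\quad\text{and}\quad J_\gamma=|m_s|^{-2}.$$
Since $\psi$ is continuous on $\overline D$ and zero-free on $Y$, we have $m_s\to1$ locally uniformly on $Y$. This gives $f\circ s\to bf$ in $L^2_{\rm loc}$. Dominated convergence, applied to the unimodular factor $m_s/|m_s|$, gives $J_\gamma^{1/2}f\circ s\to bf$ in $L^2$.

The subspace $\psi\,\mathcal O(\overline D)$ is dense and $G$-invariant, and its elements are continuous on $\overline D$. On it the limit is pointwise and $b$ is restriction to $Y$, which commutes with $G$. By continuity, $b$ is equivariant on the whole space. ∎

## 5. Proof of (c)

**Lemma 3.** *The representations of $G$ on $\mathcal H^2(\Xi)$ and $L^2(G/K)$ are unitarily equivalent.*

*Proof.* Let $Rf=f|_X$, defined for those $f\in\mathcal H^2(\Xi)$ whose restriction lies in $L^2(X,|\omega|)=L^2(G/K)$. This operator has a $G$-invariant domain and commutes with $G$. It is closed, because convergence in $\mathcal H^2(\Xi)$ implies pointwise convergence. It is injective, because $X$ is open in $\mathbb R^n$.

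Let $\mathcal P$ be the space of polynomials. Since $X$ is a bounded subset of $\mathbb R^n$, the Weierstrass theorem shows that $\mathcal P$ is a dense subspace of $L^2(X,dx)$. By (3), $\psi\mathcal P$ is then a dense subspace of $L^2(X,|\omega|)$. By (a), $\psi\mathcal P$ is also dense in $\mathcal H^2(\Xi)$. So $R$ has dense domain and dense range.

In the polar decomposition $R=\Phi|R|$, the partial isometry $\Phi$ is therefore unitary. By uniqueness of the polar decomposition, it commutes with $G$. ∎

It remains to express Lemma 3 in the language of (c). As in [GKO1], we use the two Plancherel decompositions. The second one defines $L^2(G/H)_{\rm mc}$, and we need only its general shape.

**(P1)** (Harish-Chandra, Helgason; see [He].) We have
$$L^2(G/K)\cong\int^\oplus_{i\mathfrak a^*/W}\pi_\lambda\,|\mathbf c(\lambda)|^{-2}d\lambda.$$
The spherical principal series $\pi_\lambda$ are irreducible and pairwise inequivalent, and the density is positive almost everywhere.

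**(P2)** ([De, BS].) We have $L^2(G/H)=L^2(G/H)_{\rm mc}\oplus L'$. The first summand is the part induced from a minimal $\sigma\theta$-stable parabolic subgroup. The second is a countable sum of direct integrals, over $\nu$, of representations $\operatorname{Ind}_P^G(\delta\otimes e^\nu)$. In each integral, $P=M_PA_PN_P$ is a fixed larger $\sigma\theta$-stable parabolic subgroup, possibly $G$, and $\delta$ is a fixed irreducible unitary representation of $M_P$. The parameter $\nu$ ranges in a real vector space of dimension less than $\ell$.

By (b) and Lemma 3, $\operatorname{im}b$ is equivalent to the direct integral (P1). In particular it is multiplicity free.

The infinitesimal character of $\operatorname{Ind}_P^G(\delta\otimes e^\nu)$ is $\Lambda_\delta+\nu$, where $\Lambda_\delta$ is that of $\delta$. So the infinitesimal characters in $L'$, together with their Weyl conjugates, lie in countably many real affine subspaces of dimension less than $\ell$. The infinitesimal character of $\pi_\lambda$ is $\Lambda_0+\lambda$, with $\Lambda_0$ fixed and $\lambda$ in the $\ell$-dimensional space $i\mathfrak a^*$. For almost every $\lambda$ it avoids all these subspaces.

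The spectral measures of $\operatorname{im}b$ and $L'$ on $\widehat G$ are thus mutually singular. Intertwining operators commute with spectral projections, so the orthogonal projection $\operatorname{im}b\to L'$ is zero. Hence $\operatorname{im}b\subset L^2(G/H)_{\rm mc}$.

Finally, every nonempty open subset of $i\mathfrak a^*/W$ has positive measure in (P1). Its spectral projection is nonzero on $L^2(G/K)$, hence on $\operatorname{im}b$. This proves (c) and completes the proof of the theorem. ∎

## 6. The Jacobian cannot be omitted

This section is not used in the proof above.

**Proposition.** *If $f$ is holomorphic on $\Xi$ and $\int_Y|f(\gamma^{-1}y)|^2d\mu(y)<\infty$ for every $\gamma\in\Gamma$, then $f=0$.*

*Proof.* Let $G=KAN$ be an Iwasawa decomposition with $A=\exp\mathfrak a$. Since $\sigma=-1$ on $\mathfrak a$, it carries $N$ to the opposite group, so $AN\cap H=\{1\}$. As $\dim AN=n$, the orbit $ANz_1$ is open in $Y$. On it, $\mu$ is a Haar measure of the noncompact group $AN$. Hence $\mu(Y)=\infty$.

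Since $B$ is compact, there is a point $w\in B$ all of whose neighbourhoods have infinite $\mu$-measure. Each function $f\circ\gamma^{-1}$ is continuous on $B$ and square integrable for $\mu$, so it vanishes at $w$. Taking $\gamma^{-1}z=g\cdot(z/2)$ gives $f(g\cdot(w/2))=0$ for all $g\in G$. By holomorphy the same holds for $g$ near $1$ in $G_{\mathbb C}$. Since $p(w/2)\ne0$, these points fill a neighbourhood of $w/2$. Thus $f=0$. ∎

For example, let $G=SU(1,1)$. Then $D$ is the bidisc, $\psi(z,w)=1-zw$, and $\mu$ is proportional to $|1-zw|^{-2}|dz\,dw|$ on the torus. Theorem A of [GKO1] places $\psi$ in the Hardy space, yet
$$\int_{|z|=|w|=1}\frac{|1-r^2zw|^2}{|1-zw|^2}\,|dz\,dw|=\infty\qquad(0<r<1).$$
The step that fails is the reversal of the argument at the end of the proof of their Theorem 5.7: the ratio $\psi(rz)/\psi(z)$ is unbounded on $Y$. The factor $J_\gamma$ in (1) cancels exactly this ratio.
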